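\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\renewcommand{\phi}{\varphi}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\beps}{\bar\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Nor}{\mathcal{N}}
\newcommand{\Mod}{\mathcal{P}}
\newcommand{\K}{\mathcal{K}}

\begin{document}
\title{An adaptive Fourier cutoff for confidence intervals: application to Efron's two-groups model with unknown variance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the optimal length of confidence intervals in Efron's Gaussian two-groups model when both the variance $\sigma^2$ and the proportion $\eps$ of non-null observations are unknown. If coverage is required for every proportion up to $\beps<1/2$, the optimal length for the null mean has order
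\[
\sigma\,\frac{(\eps+n^{-1/2})^{1/(4k)}}{\sqrt{\log(e+n\eps^2)}},
\]
with $k=1$ for $\beps\le1/3$, $k=2$ for $1/3<\beps\le7/15$ and $k=3$ for $\beps>7/15$. This settles the case left open by Wang, Chai and Gao, who solved the problem for known $\sigma$ and proved the lower bound $\sigma n^{-1/8}$ for unknown $\sigma$. We also find the optimal length for the null variance, which has five regimes, and the dependence of both lengths on the confidence level. The intervals are built from the distinguished logarithm of the empirical characteristic function, cut off where this function meets its noise level. Finally, we extend the method to multivariate observations with unknown covariance.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

An estimator can often adapt to an unknown nuisance parameter at little cost. A confidence interval is more constrained: it has to keep its level over the whole model while being short on the favorable submodels. This may change the rate, as shown by Low \cite{Low} and Cai and Low \cite{CL04}. We study this question for the empirical null distribution of large-scale testing.

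In the two-groups model of Efron \cite{E04,E08}, a proportion $1-\eps$ of the observations has law $\Nor(\theta,\sigma^2)$. The others have the same Gaussian noise and arbitrary means. Efron argued that both $\theta$ and $\sigma$ should be learned from the data. Point estimation is well understood. Fourier estimators were introduced by Jin and Cai \cite{JC07} (see also \cite{CJ10}, and \cite{CDRV} for one-sided shifts). Kotekal and Gao \cite{KG} found the minimax rates for arbitrary deterministic shifts, and knowing $\eps$ does not improve these rates.

Confidence intervals that adapt to an unknown $\eps$ have been considered only recently. Luo and Gao \cite{LG} treat Huber's contamination model, and Ma et al.\ \cite{MVGS} treat missing data. For Efron's model the reference is Wang, Chai and Gao \cite{WCG}. They prove that, if $\sigma$ is known, the optimal length has order
\begin{equation}\label{eq:known}
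\sigma\Big(n^{-1/4}+\frac{\eps^{1/2}}{\max\{1,\log(en\eps^2)\}^{1/2}}\Big).
\end{equation}
They attain it by checking Carath\'eodory's positivity conditions on a residual characteristic function. If $\sigma$ is unknown, which is the situation Efron had in mind, they show that no adaptive interval can be shorter than a multiple of $\sigma n^{-1/8}$. The optimal length as a function of $\eps$ is not determined there, and we know of no later work that determines it.

In this article we find that length, up to constants, for every $\eps$ and every prior bound $\beps<1/2$ on $\eps$. We do the same for $\sigma^2$. One procedure, computed in $O(n\log n)$ operations, attains both lengths for all $\eps$ at once. It needs no assumption on the non-null means and has no logarithmic loss.

The procedure rests on an idea of Duval and Kappus \cite{DK} (see also \cite{DK17}), developed for deconvolution and decompounding. They place the spectral cutoff where the modulus of the empirical characteristic function meets its noise level. They also show that, below such a level crossing, the error on the distinguished logarithm is controlled by the relative error at a single frequency \cite[Lemma 5.2]{DK}. In our setting this gives an observable error bound at every retained frequency, which is what a confidence interval requires. The new ingredient is a stability inequality, Proposition \ref{prop:stab}. It measures how well a law with a heavy atom can imitate a Gaussian law.

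Some other tools are borrowed. Jin and Cai \cite{JC07} already chose a frequency by a level crossing, for point estimation in this model. Testing the residual characteristic function against nonnegative trigonometric polynomials is the dual form of the positivity conditions of \cite{WCG}. The lower bounds use moment matching and Hermite expansions, as in \cite{CL11,WY}. We claim no priority for the lower bound on $\theta$ in the special case $\eps=0$: the exponent $1/8$ is that of \cite{WCG}, and we believe that its refinements for $\beps>1/3$ are also noted there. Our contribution is the upper bound, the matching lower bound for all $\eps$, and the results on the variance and on multivariate data.

The rest of this section explains the method. Section \ref{sec:uni} contains the intervals and the two main theorems. Section \ref{sec:multi} deals with observations in $\R^d$ and Section \ref{sec:conc} with the remaining questions. All proofs are in Section \ref{sec:proofs}.

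\subsection{Methodology}

\paragraph{Notations.}
We write $\phi_\mu(u)=\int e^{iuy}\mu(dy)$ for the characteristic function of a law $\mu$, $\log$ for the principal logarithm and $|I|$ for the length of an interval $I$. The letter $Z$ stands for a standard Gaussian variable. The Hermite polynomials $H_j$ are defined by $e^{zx-z^2/2}=\sum_jH_j(x)z^j/j!$, so that $\E[H_j(Z)^2]=j!$. The constants $c,C>0$ may change from line to line and depend only on $\beps$.

\paragraph{Statistical setting.}
We observe $n$ independent copies $X_1,\dots,X_n$ of
\begin{equation}\label{eq:model}
X=\theta+Y+\sigma Z,\qquad \PP(Y=0)\ge1-\eps,
\end{equation}
where $Y$ is independent of $Z$ and otherwise arbitrary. Let $\Mod_\eps(\theta,\sigma)$ be the set of such laws of $X$. Equivalently, these are the mixtures
\[
(1-\eps)\Nor(\theta,\sigma^2)+\eps\,Q*\Nor(0,\sigma^2),
\]
where $Q$ is any probability measure. The sets $\Mod_\eps(\theta,\sigma)$ increase with $\eps$. The statistician knows only that $\eps\le\beps$, for a fixed $\beps\in(0,1/2)$. We put $\gamma=1-2\beps$.

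\paragraph{Heuristic of the procedure.}
If $\mu$ is the law of $Y$, then $\Re\phi_\mu\ge\gamma$. Hence the characteristic function of $X$ never vanishes, and its distinguished logarithm is
\[
L(u)=iu\theta-\frac{\sigma^2u^2}{2}+\log\phi_\mu(u).
\]
The last term is $O(\eps)$. As long as the empirical characteristic function stays above its noise level, $L(u)$ can be estimated with an error of about $n^{-1/2}e^{\sigma^2u^2/2}$. So, up to frequencies of order $\sigma^{-1}\sqrt{\log(e+n\eps^2)}$, the estimate of $L$ is a Gaussian exponent up to an error of order $\eps+n^{-1/2}$.

We cannot use $\eps$, but we can measure the distance $\eta$ from the estimate of $L$ to a Gaussian exponent. It remains to decide what a small $\eta$ says about $\theta$. The danger is that $Y$ itself imitates a non-centered Gaussian variable, whose variance is then attributed to the noise. The atom of $Y$ limits this. By the Cauchy--Schwarz inequality, $(\E Y^2)^2\le\beps\,\E Y^4$, whereas a Gaussian variable of any mean satisfies $\E Y^4\le3(\E Y^2)^2$. If $\beps<1/3$, the imitation therefore fails at the fourth moment, which suggests an uncertainty of $\eta^{1/4}/u$ on $\theta$. For larger $\beps$ it fails only at the eighth or the twelfth moment.

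\section{The null mean and the null variance}\label{sec:uni}

\subsection{Statistical setting}

Let $\alpha\in(0,1/10]$. An interval $I=I(X_1,\dots,X_n)$ is \emph{honest} for $\theta$ if $P^{\otimes n}(\theta\in I)\ge1-\alpha$ for all $\theta\in\R$, $\sigma>0$ and $P\in\Mod_{\beps}(\theta,\sigma)$. As in \cite{LG,WCG}, the optimal length at contamination level $\eps\le\beps$ is
\[
r_n(\eps)=\inf\Big\{r>0:\ \text{some honest $I$ satisfies }\sup_{\theta,\sigma}\ \sup_{P\in\Mod_\eps(\theta,\sigma)}P^{\otimes n}\big(|I|>r\sigma\big)\le\alpha\Big\}.
\]
We define $v_n(\eps)$ in the same way for intervals that are honest for $\sigma^2$, with the event $\{|I|>r\sigma^2\}$. The results are expressed through
\begin{equation}\label{eq:N}
N=\frac{n}{\log(1/\alpha)},\qquad \omega=\eps+N^{-1/2},\qquad \Lambda=\log(e+N\eps^2).
\end{equation}

The exponents come from the Christoffel function of the Gaussian law,
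\[
\lambda_m(x)=\frac1{\K_m(x,x)},\qquad \K_m(z,x)=\sum_{j=0}^m\frac{H_j(z)H_j(x)}{j!}.
\]
For $m=0,2,4,6$, the values of $\lambda_m(0)$ are $1$, $2/3$, $8/15$ and $16/35$. Let $k\in\{1,2,3\}$ be the integer such that
\begin{equation}\label{eq:k}
\lambda_{2k}(0)\le1-\beps<\lambda_{2k-2}(0).
\end{equation}
Put $\ell=2k+1$ if the first inequality is an equality, and $\ell=2k$ otherwise. The values of $k$ and $\ell$ are listed in Table \ref{tab}.

\subsection{Adaptive upper bound}

\subsubsection{A stability inequality}

\begin{proposition}\label{prop:stab}
There exist an integer $J\ge12$ and a constant $A$, depending only on $\beps$, with the following property. Let $\mu$ be a probability measure with $\mu(\{0\})\ge1-\beps$, let $\delta,s\in\R$, and put
\[
\eta=\max_{1\le j\le J}\big|\log\phi_\mu(j)-ij\delta+j^2s\big|.
\]
If $|\log\phi_\mu(1)-i\delta+s|\le1$, then
\[
|\delta|\le A\eta^{1/(4k)}\qquad\text{and}\qquad|s|\le A\eta^{1/\ell}.
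\]
\end{proposition}

\subsubsection{Choice of the cutoff and construction of the intervals}

We first standardize the data, using $n_1=\lfloor n/2\rfloor$ observations. Let $[\tilde\theta-\tilde a,\tilde\theta+\tilde a]$ be the leftmost shortest interval that contains at least half of $X_1,\dots,X_{n_1}$, and let $\tilde\sigma=12\gamma^{-3/2}\,\tilde a$. With the other $n_2=n-n_1$ observations we compute, for integers $j\geq 1$,
\[
\hat\phi(j)=\frac1{n_2}\sum_{l>n_1}\exp\Big(ij\,\frac{X_l-\tilde\theta}{\tilde\sigma}\Big),\qquad z_j=2\sqrt{\frac{\log(16j^2/\alpha)}{n_2}},
\]
and we set $\hat\phi(0)=1$. The cutoff is placed just before $|\hat\phi|$ falls to a multiple of the noise level $z_j$:
\begin{equation}\label{eq:M}
\hat M=\Big(\min\Big\{j\ge1:\ |\hat\phi(j)|<\frac{8z_j}{\gamma}\Big\}-1\Big)\wedge\lfloor\log n\rfloor .
\end{equation}
Since $Y$ may have arbitrary tails, we have no uniform control of the empirical characteristic function over an interval of frequencies. We therefore use a discrete version of the distinguished logarithm,
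\[
\hat L(j)=\sum_{l=1}^j\log\frac{\hat\phi(l)}{\hat\phi(l-1)},\qquad 1\le j\le\hat M.
\]
Call an integer $t\ge1$ \emph{admissible} if $Jt\le\hat M$. For such $t$, we fit a Gaussian exponent at frequency $t$ and measure the quality of the fit at the multiples of $t$:
\begin{gather*}
\hat\theta_t=\frac{\Im\hat L(t)}{t},\qquad \hat v_t=-\frac{2\Re\hat L(t)}{t^2},\\
\hat\eta_t=\max_{1\le j\le J}\Big\{\Big|\hat L(jt)-ijt\,\hat\theta_t+\frac{j^2t^2}{2}\hat v_t\Big|+\frac{2z_{jt}}{|\hat\phi(jt)|}\Big\}.
\end{gather*}
Writing $[a\pm b]$ for $[a-b,a+b]$, we define
\begin{equation}\label{eq:I}
\hat I_\theta=\bigcap_{t}\Big[\tilde\theta+\tilde\sigma\hat\theta_t\ \pm\ \frac{A\tilde\sigma\,\hat\eta_t^{1/(4k)}}{t}\Big],\qquad
\hat I_\sigma=\bigcap_{t}\Big[\tilde\sigma^2\hat v_t\ \pm\ \frac{2A\tilde\sigma^2\,\hat\eta_t^{1/\ell}}{t^2}\Big].
\end{equation}
The intersections run over the admissible $t$, and equal $\R$ if there is none. The computation requires one sort and at most $\log n$ values of $\hat\phi$.

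\begin{theorem}\label{thm:up}
There exist $N_0$ and $C$, depending only on $\beps$, such that the following holds whenever $N\ge N_0$. For all $\eps\in[0,\beps]$, $\theta\in\R$, $\sigma>0$ and $P\in\Mod_\eps(\theta,\sigma)$, with probability at least $1-\alpha$,
\[
\theta\in\hat I_\theta,\qquad\sigma^2\in\hat I_\sigma,\qquad
|\hat I_\theta|\le C\sigma\,\frac{\omega^{1/(4k)}}{\sqrt\Lambda},\qquad
|\hat I_\sigma|\le C\sigma^2\,\frac{\omega^{1/\ell}}{\Lambda}.
\]
\end{theorem}

The intervals do not depend on $\eps$. Taking $\eps=\beps$ shows that they are honest, and $\hat I_\theta\times\hat I_\sigma$ is a joint confidence region for the null distribution.

\subsection{Lower bound and discussion on the rates}

\begin{theorem}\label{thm:low}
There exists $c>0$, depending only on $\beps$, such that for $N\ge1$ and all $\eps\in[0,\beps]$,
\[
r_n(\eps)\ge c\,\frac{\omega^{1/(4k)}}{\sqrt\Lambda},\qquad v_n(\eps)\ge c\,\frac{\omega^{1/\ell}}{\Lambda}.
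\]
The second bound remains true if $\theta$ is known.
\end{theorem}

The two theorems match, uniformly in $\eps$ and $\alpha$. For fixed $\alpha$ and large $n$ they give
\[
r_n(\eps)\asymp\frac{(\eps+n^{-1/2})^{1/(4k)}}{\sqrt{\log(e+n\eps^2)}},\qquad
v_n(\eps)\asymp\frac{(\eps+n^{-1/2})^{1/\ell}}{\log(e+n\eps^2)}.
\]

\begin{table}[h]
\centering
\begin{tabular}{c|ccccc}
$\beps$ & $(0,\frac13)$ & $\frac13$ & $(\frac13,\frac7{15})$ & $\frac7{15}$ & $(\frac7{15},\frac12)$\\[2pt]\hline
$k$ & 1 & 1 & 2 & 2 & 3\\
$\ell$ & 2 & 3 & 4 & 5 & 6\\
$r_n(0)$ & $n^{-1/8}$ & $n^{-1/8}$ & $n^{-1/16}$ & $n^{-1/16}$ & $n^{-1/24}$\\
$v_n(0)$ & $n^{-1/4}$ & $n^{-1/6}$ & $n^{-1/8}$ & $n^{-1/10}$ & $n^{-1/12}$
\end{tabular}
\caption{The exponents, and the order of the optimal lengths for uncontaminated data.}\label{tab}
\end{table}

\begin{itemize}
\item \textbf{Sparse regime.} If $\eps\le n^{-1/2}$, the lengths are those of Table \ref{tab}. In particular, the order $n^{-1/8}$ is attained if and only if $\beps\le1/3$.
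\item \textbf{Intermediate regime.} If $\eps=n^{-a}$ with $0<a<1/2$, then $r_n(\eps)\asymp\eps^{1/(4k)}/\sqrt{\log n}$. This is polynomially larger than both $n^{-1/8}$ and \eqref{eq:known}. Not knowing $\sigma$ replaces the exponent $1/2$ by $1/(4k)$ and leaves the logarithm unchanged.
\item \textbf{Dense regime.} If $\eps>0$ is fixed, the lengths are of order $1/\sqrt{\log n}$ and $1/\log n$. These are the orders of the estimation errors in \cite{KG}, so adaptation has no cost in this regime.
\end{itemize}

\section{Multivariate observations}\label{sec:multi}

\subsection{Statistical setting}

Now let $X=\theta+Y+\Sigma^{1/2}Z$ take values in $\R^d$, where $Z\sim\Nor(0,I_d)$ is independent of $Y$, $\PP(Y=0)\ge1-\eps$, and the positive definite matrix $\Sigma$ is unknown. Point estimation with $\Sigma=I_d$ is studied in \cite{DIKP}. The size of a confidence set $S$ for $\theta$ is measured by its Mahalanobis diameter $\sup_{x,y\in S}|\Sigma^{-1/2}(x-y)|$. Let $r_{n,d}(\eps)$ be the optimal diameter, defined like $r_n(\eps)$, with coverage required for all $\theta$, all $\Sigma$ and all proportions up to $\beps$.

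\subsection{Upper and lower bounds}

\begin{theorem}\label{thm:multi}
Let $N_d=n/(d+\log(1/\alpha))$. There exist $N_1,c,C>0$, depending only on $\beps$, such that for $N_d\ge N_1$ and all $\eps\in[0,\beps]$,
\[
c\Big(N_d^{-1/(8k)}+\frac{\eps^{1/(4k)}}{\sqrt{\log(e+N\eps^2)}}\Big)\le r_{n,d}(\eps)\le C\,\frac{(\eps+N_d^{-1/2})^{1/(4k)}}{\sqrt{\log(e+N_d\eps^2)}}.
\]
A single confidence set attains the upper bound for all $\eps$.
\end{theorem}

Since $N_d\le N\le(1+d)N_d$, the two sides have the same order if $N_d\eps^2\le1$ or $N_d\eps^2\ge d$. For example, if $\alpha$ is fixed and $\eps\le\sqrt{d/n}$, the optimal diameter has order $(d/n)^{1/(8k)}$. In the remaining window our bounds differ by a factor of order at most $\sqrt{\log(ed)}$.

\section{Concluding remarks}\label{sec:conc}

\paragraph{Comments on the procedure.}
The cutoff \eqref{eq:M} removes the frequencies at which the logarithm cannot be trusted. Below it, all the intervals in \eqref{eq:I} are valid on one event, so the best frequency is selected at no cost. The threshold in \cite{DK} carries a factor $\sqrt{\log n}$, which appears in their risk bounds. Here the threshold grows with the frequency instead of the sample size, and this growth is absorbed by the Gaussian factor. The results concern rates: the constants are not optimized, and we have not studied the intervals numerically.

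\paragraph{Remaining questions.}
We have not closed the logarithmic gap in Theorem \ref{thm:multi} for $1<N_d\eps^2<d$. The multivariate confidence set uses exponentially many directions, and we do not know what can be achieved in polynomial time. We have also not tracked the constants as $\beps$ approaches $1/2$ or one of the two thresholds.

\section{Proofs}\label{sec:proofs}

If $\mu(\{0\})\ge1-\eps$ with $\eps\le\beps$, then for every real $u$,
\begin{equation}\label{eq:mu}
\gamma\le\Re\phi_\mu(u)\le|\phi_\mu(u)|\le1,\qquad|\Im\log\phi_\mu(u)|\le\frac\pi2-\gamma,\qquad|\log\phi_\mu(u)|\le\frac{2\eps}\gamma .
\end{equation}
The second bound follows from $\arccos\gamma\le\pi/2-\gamma$. For the third, integrate $1/z$ along the segment from $1$ to $\phi_\mu(u)$, which has length at most $2\eps$ and lies in $\{\Re z\ge\gamma\}$.

We use the following classical facts (see \cite{Akh,Sze}).
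\begin{enumerate}
\item[(F1)] A real polynomial $p$ of degree at most $m$ satisfies $\lambda_m(x)p(x)^2\le\E[p(Z)^2]$, with equality for $p=\lambda_m(x)\K_m(\cdot,x)$.
\item[(F2)] By the Christoffel--Darboux formula, $z\K_{2k}(z,0)$ is a nonzero multiple of $H_{2k+1}(z)$.
\item[(F3)] (Gauss quadrature.) Suppose that a linear form on the polynomials of degree at most $2m+1$ is positive on the squares of the nonzero polynomials of degree at most $m$. Then it is the integral against a positive measure with $m+1$ atoms. For $p\mapsto\E[p(Z)]$, the atoms are the zeros $x$ of $H_{m+1}$ and their weights are $\lambda_m(x)$.
\item[(F4)] (Cram\'er's inequality.) For all $j$ and all real $x$, $|H_j(x)|\le2\sqrt{j!}\,e^{x^2/4}$.
\end{enumerate}

\subsection{Proof of Proposition \ref{prop:stab}}

\subsubsection{Preliminaries}

For a trigonometric polynomial $f(u)=\sum_jf_je^{iju}$, put $\|f\|_*=\sum_j|f_j|$. This norm is submultiplicative, and $\|\sin\|_*=1$.

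\begin{lemma}\label{lem:trig}
There exist $\rho_0\in(0,1]$ and $c_1,C_1>0$, depending only on $k\in\{1,2,3\}$, with the following property. For $0<\rho\le\rho_0$ and $|x|\le\pi$, there is a trigonometric polynomial $f\ge0$ of degree at most $4k$ such that $f(0)=1$, $\|f\|_*\le C_1\rho^{-4k}$ and
\[
\E\big[f(\rho(Z-x))\big]\le\lambda_{2k}(0)-c_1(x^4+\rho^2).
\]
\end{lemma}

\begin{proof}
Expanding the Hermite polynomials gives
\begin{align*}
\K_2(x,x)&=\frac32+\frac{x^4}2,\qquad \K_4(x,x)=\frac{15}8+\frac{x^4}{24}\big((x^2-4)^2+14\big),\\
\K_6(x,x)&=\frac{35}{16}+\frac{x^4}{720}\big((x^4-12x^2+35)^2+11x^4+350\big).
\end{align*}
Hence there is $c_2>0$ such that $\lambda_{2k}(x)\le\lambda_{2k}(0)-c_2x^4$ for $|x|\le\pi$.

Let $p_x=\lambda_{2k}(x)\K_{2k}(\cdot,x)$. Then $p_x(x)=1$ and $\E[p_x(Z)^2]=\lambda_{2k}(x)$, and the coefficients of $p_x$ are continuous in $x$. Define
\[
f(u)=p_x\Big(x+\frac{\sin u}\rho\Big)^2 .
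\]
For $\rho\le1$ this function has the required sign, degree, value at $0$ and norm. Moreover $f(\rho(Z-x))=p_x(Z+R)^2$, where $R=\rho^{-1}\sin(\rho(Z-x))-(Z-x)$ satisfies
\[
|R|\le\frac{\rho^2}{6}|Z-x|^3,\qquad\Big|R+\frac{\rho^2}6(Z-x)^3\Big|\le\frac{\rho^4}{120}|Z-x|^5 .
\]
Expand the polynomial $p_x^2$ around $Z$ and take expectations. Uniformly in $|x|\le\pi$ and $\rho\le1$,
\[
\E\big[f(\rho(Z-x))\big]\le\lambda_{2k}(0)-c_2x^4-\rho^2g(x)+C_2\rho^4,\qquad g(x)=\frac13\E\big[p_x(Z)p_x'(Z)(Z-x)^3\big].
\]
The function $g$ is continuous. By (F2), $zp_0(z)=bH_{2k+1}(z)$, where $b\ne0$ is the leading coefficient of $p_0$. The polynomial $z^2p_0'(z)$ has degree $2k+1$ and leading coefficient $2kb$. Therefore
\[
3g(0)=b\,\E\big[H_{2k+1}(Z)\,Z^2p_0'(Z)\big]=2k\,b^2\,(2k+1)!>0.
\]
Choose $x_1>0$ such that $g\ge g(0)/2$ on $[-x_1,x_1]$. Then choose $\rho_0\le1$ such that
\[
C_2\rho_0^2\le\frac{g(0)}4\qquad\text{and}\qquad\rho_0^2\Big(\sup_{[-\pi,\pi]}|g|+C_2+1\Big)\le\frac{c_2x_1^4}2 .
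\]
For $\rho\le\rho_0$, the quantity $c_2x^4+\rho^2g(x)-C_2\rho^4$ is at least $c_2x^4+\rho^2g(0)/4$ if $|x|\le x_1$, and at least $c_2x^4/2+\rho^2$ otherwise.
\end{proof}

\subsubsection{Proof of Proposition \ref{prop:stab}}

Fix $J\ge12$ such that $2(1+\log(1/\gamma))\le J^2\rho_0^2$. The assumption at $j=1$ and \eqref{eq:mu} give $|\delta|\le\pi/2+1$ and $|s|\le1+\log(1/\gamma)$. This settles the case $\eta>1$, so assume $\eta\le1$.

Taking $j=J$ in the definition of $\eta$ and using \eqref{eq:mu}, we get
\[
|\delta|\le\frac{\pi/2+1}{J}\le\frac\pi2,\qquad-\frac\eta{J^2}\le s\le\frac{1+\log(1/\gamma)}{J^2}.
\]
Put $\rho=\sqrt{2\max(s,0)}$ and $U=\delta+\rho Z$. Then $\rho\le\rho_0$ and $|s|\le\rho^2/2+\eta$, and
\[
|\log\phi_\mu(j)-ij\delta+j^2\rho^2/2|\le2\eta,\qquad1\le j\le J.
\]
The exponential is $1$-Lipschitz on the left half-plane, so $|\phi_\mu(j)-\E[e^{ijU}]|\le2\eta$ for $|j|\le J$. Consequently, every trigonometric polynomial $f\ge0$ of degree at most $J$ with $f(0)=1$ satisfies
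\begin{equation}\label{eq:test}
1-\beps\le\int f\,d\mu\le\E[f(U)]+2\eta\|f\|_* .
\end{equation}
If $\delta=\rho=0$ there is nothing more to prove. Otherwise we distinguish two cases.

First, suppose that $|\delta|\ge\pi\rho$. Take $f(u)=(1-\sin u/\sin\delta)^2$. Since $|\sin\delta|\ge2|\delta|/\pi$,
\[
\E[f(U)]\le\frac{\rho^2}{\sin^2\delta}\le\frac14,\qquad\|f\|_*\le\frac4{\sin^2\delta}\le\frac{\pi^2}{\delta^2}.
\]
As $1-\beps>1/2$, \eqref{eq:test} gives $\delta^2\le8\pi^2\eta$, and hence $\rho^2\le8\eta$. Both claims follow, because $\eta\le1$.

Second, suppose that $|\delta|<\pi\rho$. Put $x=-\delta/\rho$, so that $U=\rho(Z-x)$. Lemma \ref{lem:trig} and \eqref{eq:test} give
\[
\big(1-\beps-\lambda_{2k}(0)\big)+c_1x^4+c_1\rho^2\le2C_1\,\eta\,\rho^{-4k}.
\]
By \eqref{eq:k}, the three terms on the left are nonnegative. The second one gives $|\delta|^{4k}\le\pi^{4k-4}x^4\rho^{4k}\le C\eta$. The third one gives $\rho^2\le C\eta^{1/(2k+1)}$. If $\ell=2k$, the first one is a positive constant and gives $\rho^2\le C\eta^{1/(2k)}$. In all cases $|s|\le C\eta^{1/\ell}$. \hfill$\Box$

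\subsection{Proof of Theorem \ref{thm:up}}

\subsubsection{Preliminaries}

\begin{lemma}\label{lem:pilot}
Let $P\in\Mod_{\beps}(\theta,\sigma)$. Suppose that the empirical measure of $X_1,\dots,X_{n_1}$ differs from $P$ by at most $\gamma/8$ on every interval. Then
\[
\frac\sigma3\le\tilde a\le\frac{2\sigma}{\sqrt\gamma},\qquad|\tilde\theta-\theta|\le\frac{4\sigma}{\sqrt\gamma}.
\]
\end{lemma}

\begin{proof}
By Chebyshev's inequality, the interval $[\theta\pm2\sigma/\sqrt\gamma]$ has probability at least $(1-\beps)(1-\gamma/4)\ge1/2+\gamma/4$. It therefore contains more than half of the points. So it is at least as long as $[\tilde\theta\pm\tilde a]$, and the two intervals meet. This gives both upper bounds. Next, $[\tilde\theta\pm\tilde a]$ has probability at least $3/8$, and the density of $P$ is at most $1/(\sigma\sqrt{2\pi})$. Hence $\tilde a\ge3\sqrt{2\pi}\,\sigma/16\ge\sigma/3$.
\end{proof}

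Let $\Omega_1$ be the event on which the assumption of Lemma \ref{lem:pilot} holds. The Dvoretzky--Kiefer--Wolfowitz inequality \cite{Mas} gives $\PP(\Omega_1^c)\le2e^{-n_1\gamma^2/128}$, which is at most $\alpha/2$ if $N_0$ is large enough. Put $\theta_0=(\theta-\tilde\theta)/\tilde\sigma$ and $\sigma_0=\sigma/\tilde\sigma$. On $\Omega_1$,
\begin{equation}\label{eq:std}
|\theta_0|\le\gamma,\qquad\sigma_0\le1,\qquad\tilde\sigma\le24\gamma^{-2}\sigma .
\end{equation}
We now condition on $X_1,\dots,X_{n_1}$. Let $\mu$ be the law of $Y/\tilde\sigma$, where $Y$ is as in \eqref{eq:model} and $\tilde\sigma$ is held fixed. The conditional mean of $\hat\phi(j)$ is $\phi(j)=e^{L(j)}$, where
\[
L(j)=ij\theta_0-\frac{j^2\sigma_0^2}2+\log\phi_\mu(j).
\]
Let $\Omega_2$ be the event that $|\hat\phi(j)-\phi(j)|\le z_j$ for all $j\ge1$. Hoeffding's inequality for the real and imaginary parts gives
\[
\PP(\Omega_2^c)\le\sum_{j\ge1}4e^{-n_2z_j^2/4}=\sum_{j\ge1}\frac{\alpha}{4j^2}\le\frac\alpha2 .
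\]
Thus $\Omega=\Omega_1\cap\Omega_2$ has probability at least $1-\alpha$. The next lemma is a discrete counterpart of \cite[Lemma 5.2]{DK}.

\begin{lemma}\label{lem:log}
On $\Omega$, for $1\le j\le\hat M$,
\[
|\hat L(j)-L(j)|\le\frac{2z_j}{|\hat\phi(j)|}\le\frac\gamma4 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:M}, $|\phi(j)/\hat\phi(j)-1|\le z_j/|\hat\phi(j)|\le\gamma/8$. Put $e_j=-\log(\phi(j)/\hat\phi(j))$ and $e_0=0$. The series of the logarithm gives $|e_j|\le2z_j/|\hat\phi(j)|\le\gamma/4$. We have $\hat\phi(j)/\hat\phi(j-1)=e^{w_j}$ with
\[
w_j=L(j)-L(j-1)+e_j-e_{j-1}.
\]
By \eqref{eq:mu} and \eqref{eq:std}, $|\Im w_j|\le\gamma+2(\pi/2-\gamma)+\gamma/2<\pi$. So $w_j$ is the principal logarithm of the ratio. The sum that defines $\hat L(j)$ then telescopes to $L(j)+e_j$.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:up}}

We work on $\Omega$. We first prove coverage. Let $t$ be admissible, and put $\delta=t(\hat\theta_t-\theta_0)$ and $s=t^2(\hat v_t-\sigma_0^2)/2$. Then
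\[
\log\phi_\mu(jt)-ij\delta+j^2s=L(jt)-ijt\,\hat\theta_t+\frac{j^2t^2}2\hat v_t .
\]
By Lemma \ref{lem:log}, the right side has modulus at most $\hat\eta_t$ for $1\le j\le J$. For $j=1$ it equals $L(t)-\hat L(t)$, whose modulus is at most $1$. Apply Proposition \ref{prop:stab} to the image of $\mu$ under $y\mapsto ty$. It gives $|\delta|\le A\hat\eta_t^{1/(4k)}$ and $|s|\le A\hat\eta_t^{1/\ell}$. Since this holds for every admissible $t$, we obtain $\theta\in\hat I_\theta$ and $\sigma^2\in\hat I_\sigma$.

We now bound the lengths. Take $t=\max\{1,\lfloor\sqrt\Lambda/(2J)\rfloor\}$, so that $t\ge\sqrt\Lambda/(4J)$ and $(Jt)^2\le J^2+\Lambda/4$. For all $j\ge1$, we have $|\phi(j)|\ge\gamma e^{-j^2/2}$ and $z_j\le Cj/\sqrt N\le Ce^{j^2/2}/\sqrt N$. Hence, for $j\le Jt$,
\begin{equation}\label{eq:noise}
\frac{z_j}{|\phi(j)|}\le\frac{Ce^{(Jt)^2}}{\sqrt N}\le\frac{C(e+N\eps^2)^{1/4}}{\sqrt N}\le C\min\{N^{-1/4},\omega\}.
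\end{equation}
If $N_0$ is large enough, this ratio is at most $\gamma/16$, and also $Jt\le\log n$. It follows that $|\hat\phi(j)|\ge|\phi(j)|/2\ge8z_j/\gamma$ for $j\le Jt$. Thus $t$ is admissible.

For $1\le j\le J$, write $\hat L(jt)=ijt\theta_0-j^2t^2\sigma_0^2/2+\zeta_j$. By \eqref{eq:mu}, Lemma \ref{lem:log} and \eqref{eq:noise}, $|\zeta_j|\le C\omega$. Moreover,
\[
\hat L(jt)-ijt\,\hat\theta_t+\frac{j^2t^2}2\hat v_t=\zeta_j-ij\Im\zeta_1-j^2\Re\zeta_1 .
\]
Together with \eqref{eq:noise}, this gives $\hat\eta_t\le C\omega$. The bounds on the lengths now follow from \eqref{eq:I}, \eqref{eq:std} and $t\ge\sqrt\Lambda/(4J)$. \hfill$\Box$

\subsection{Proof of Theorem \ref{thm:low}}

\subsubsection{Preliminaries}

For an integer $q\ge4$ and $x_0\in\R$, call $\nu$ a \emph{$(q,x_0)$-rule} if it is a finitely supported probability measure such that $\nu(\{x_0\})\ge1-\beps$ and the moments of $\nu$ of orders $1,\dots,q-1$ are those of $\Nor(0,1)$.

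\begin{lemma}\label{lem:rule}
There exist a $(4k,x_0)$-rule for some $x_0>0$, and a $(2\ell,0)$-rule.
\end{lemma}

\begin{proof}
Since $H_{2k-1}(0)=0$, \eqref{eq:k} gives $\lambda_{2k-1}(0)=\lambda_{2k-2}(0)>1-\beps$. By continuity, $\lambda_{2k-1}(x_0)>1-\beps$ for all $x_0$ close enough to $0$. By (F1), the form
\[
p\mapsto\E[p(Z)]-(1-\beps)p(x_0)
\]
is then positive on the squares of the nonzero polynomials of degree at most $2k-1$. By (F3), it is represented up to degree $4k-1$ by a finitely supported positive measure. Adding $(1-\beps)\delta_{x_0}$ gives a $(4k,x_0)$-rule. This proves the first claim, and also the second one when $\ell=2k$.

If $\ell=2k+1$, take the Gauss rule of $\Nor(0,1)$ with $2k+1$ atoms. It is exact up to degree $4k+1=2\ell-1$, and its weight at $0$ is $\lambda_{2k}(0)=1-\beps$.
\end{proof}

\begin{lemma}\label{lem:pair}
Let $\nu$ be a $(q,x_0)$-rule. There is $c_0\in(0,1/4)$, depending only on $\nu$ and $q$, with the following property. For every real $N\ge1$ and every $\eps\in[0,\beps]$, put $\tau=c_0\,\omega^{1/q}/\sqrt\Lambda$, where $\omega=\eps+N^{-1/2}$ and $\Lambda=\log(e+N\eps^2)$. Then there exist $P\in\Mod_\eps(0,1)$ and $P'\in\Mod_{\beps}(\tau x_0,\sqrt{1-\tau^2})$ such that
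\[
\chi^2(P',P)\le\frac1{5N}.
\]
If $\eps=0$, then $P=\Nor(0,1)$ and $\int H_j\,dP'=0$ for $1\le j<q$.
\end{lemma}

\begin{proof}
In this proof $C$ depends on $\nu$ and $q$ but not on $c_0$, which is taken small enough at each step. For a measure $\kappa$, let $\kappa^\tau$ be its image under $y\mapsto\tau y$. The generating function of the $H_j$ gives
\begin{equation}\label{eq:herm}
\E[H_j(y+Z)]=y^j,\qquad\E\big[H_j(\tau y+\sqrt{1-\tau^2}\,Z)\big]=\tau^jH_j(y).
\end{equation}
Let $\phi_0$ be the standard Gaussian density. All the densities $p,p'$ below belong to $L^2(1/\phi_0)$, so Parseval's identity applies:
\begin{equation}\label{eq:pars}
\int\frac{(p'-p)^2}{\phi_0}=\sum_{j\ge1}\frac1{j!}\Big(\int H_j\,(p'-p)\Big)^2 .
\end{equation}

Suppose first that $\eps\le N^{-1/2}$. Take $P=\Nor(0,1)$ and $P'=\nu^\tau*\Nor(0,1-\tau^2)$. We have $\int H_j\,d\nu=0$ for $1\le j<q$, and $|\int H_j\,d\nu|\le C\sqrt{j!}$ by (F4). Hence $\chi^2(P',P)\le C\tau^{2q}\le Cc_0^{2q}/N$, as required.

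Suppose now that $\eps>N^{-1/2}$, so that $\omega\le2\eps$. We use the contamination to cancel the first $m$ Hermite coefficients. Put
\[
m=\lceil\Lambda\rceil+q,\qquad B=\frac{\sqrt m}e,\qquad h=\frac{\tau m}B=e\tau\sqrt m,\qquad\xi=h^{q-1}.
\]
Since $m\le(q+2)\Lambda$, we have $h^q\le Cc_0^q\eps$. In particular we may assume $eh\le1/2$. Let $\nu_\xi=(1-\xi)\nu+\xi\delta_{x_0}$ and $a_j=\int H_j\,d\nu_\xi$. By (F4),
\[
|a_j|\le C\xi\sqrt{j!}\quad(1\le j<q),\qquad|a_j|\le C\sqrt{j!}\quad(j\ge q).
\]
Define a linear form $T$ on the polynomials of degree at most $m$ by $T(1)=0$ and $T(y^j)=a_j\tau^j$ for $1\le j\le m$.

To bound $T$, let $p(y)=\sum_{j\le m}b_jy^j$ satisfy $|p|\le1$ on $[-B,B]$. Write a complex number as $z=B(w+w^{-1})/2$ with $|w|\ge1$. The maximum principle gives $|p(z)|\le|w|^m$. Also $|z|/B\ge\sinh\log|w|\ge\log|w|$, so $|p(z)|\le e^{m|z|/B}$. Cauchy's estimate on the circle $|z|=jB/m$ then gives $|b_j|\le(em/(jB))^j$ for $j\geq1$. Using $\sqrt{j!}\le j^j$, we obtain
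\[
|T(p)|\le C\xi\sum_{j\ge1}(eh)^j+C\sum_{j\ge q}(eh)^j\le Ch^q .
\]
By the Hahn--Banach and Riesz theorems, $T$ is represented by a signed measure $D=D_+-D_-$ on $[-B,B]$ with total variation at most $Ch^q$. Since $T(1)=0$, the parts $D_+$ and $D_-$ have the same mass $\beta$, and $\beta\le Ch^q\le\eps$. Define the probability measures
\[
P=\frac{(\delta_0+D_+)*\Nor(0,1)}{1+\beta},\qquad
P'=\frac{\nu_\xi^\tau+D_-*\Nor(0,\tau^2)}{1+\beta}*\Nor(0,1-\tau^2).
\]
Then $P\in\Mod_\eps(0,1)$. Let $w_0=\nu(\{x_0\})$, which is less than $1$ because $\nu$ has variance $1$. The mixing measure of $P'$ gives the point $\tau x_0$ a mass of at least
\[
\frac{w_0+(1-w_0)h^{q-1}}{1+Ch^q}\ge w_0\ge1-\beps ,
\]
provided that $c_0$ is small. Hence $P'\in\Mod_{\beps}(\tau x_0,\sqrt{1-\tau^2})$.

By \eqref{eq:herm}, for $j\ge1$,
\[
(1+\beta)\int H_j\,d(P'-P)=a_j\tau^j-\int y^j\,dD ,
\]
and this vanishes for $j\le m$. The density of $P$ is at least $\phi_0/2$, so \eqref{eq:pars} gives
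\[
\chi^2(P',P)\le C\sum_{j>m}\Big(\tau^{2j}+\beta^2\frac{B^{2j}}{j!}\Big).
\]
For $j>m$ we have $B^{2j}/j!\le(eB^2/j)^j\le e^{-j}$. Since $\tau\le h\le1/(2e)$, we also have $\tau^{2j}\le h^{2q}e^{-(j-q)}$. Therefore
\[
\chi^2(P',P)\le Ch^{2q}e^{-\Lambda}\le\frac{Cc_0^{2q}\eps^2}{N\eps^2}\le\frac1{5N}.\qedhere
\]
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:low}}

Apply Lemma \ref{lem:pair}, with $N$ as in \eqref{eq:N}, to the $(4k,x_0)$-rule of Lemma \ref{lem:rule}. The Kullback--Leibler divergence is at most the $\chi^2$ divergence, so $\mathrm{KL}(P'^{\otimes n},P^{\otimes n})\le\frac15\log(1/\alpha)$. Let $I$ be honest for $\theta$ and let $E=\{\tau x_0\in I\}$. The Bretagnolle--Huber inequality \cite[Lemma 2.6]{Tsy} gives
\[
P^{\otimes n}(E)+P'^{\otimes n}(E^c)\ge\frac12\alpha^{1/5}>3\alpha,
\]
where we used $\alpha\le1/10$. By honesty, $P'^{\otimes n}(E^c)\le\alpha$ and $P^{\otimes n}(0\notin I)\le\alpha$. So, under $P^{\otimes n}$, the interval $I$ contains both $0$ and $\tau x_0$ with probability larger than $\alpha$. Hence
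\[
r_n(\eps)\ge\tau x_0=c_0x_0\,\frac{\omega^{1/(4k)}}{\sqrt\Lambda}.
\]
For the variance, use the $(2\ell,0)$-rule. Both laws now have null mean $0$, and their null variances are $1$ and $1-\tau^2$. The same argument gives $v_n(\eps)\ge\tau^2=c_0^2\,\omega^{1/\ell}/\Lambda$, whether or not $\theta$ is known. \hfill$\Box$

\subsection{Proof of Theorem \ref{thm:multi}}

We begin with the upper bound. Write $|u|_\Sigma=(u^\top\Sigma u)^{1/2}$. For $u\ne0$, the law of $\langle u,X\rangle$ belongs to $\Mod_\eps(\langle u,\theta\rangle,|u|_\Sigma)$. Let $\tilde a(u)$ be the half-length of a shortest interval containing at least half of the $\langle u,X_l\rangle$, $l\le n_1$.

Slabs form a class of Vapnik--Chervonenkis dimension $O(d)$. With probability at least $1-\alpha/2$, the uniform deviation of the empirical measure over this class is at most $CN_d^{-1/2}$, by \cite[Section 8.3]{Ver} and the bounded differences inequality. For $N_1$ large enough this is at most $\gamma/8$. On this event, Lemma \ref{lem:pilot} gives
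\[
|u|_\Sigma/3\le\tilde a(u)\le2\gamma^{-1/2}|u|_\Sigma\qquad\text{for all }u.
\]
Enumerate the positive definite matrices with rational entries. Let $\tilde\Sigma$ be the first one such that
\[
|u|_{\tilde\Sigma}/4\le\tilde a(u)\le3\gamma^{-1/2}|u|_{\tilde\Sigma}\qquad\text{for all }u\in\mathbb Q^d,
\]
and let $\tilde\Sigma=I_d$ if there is none. On the event above such a matrix exists, and the norms $|\cdot|_\Sigma$ and $|\cdot|_{\tilde\Sigma}$ are equivalent within a factor $9\gamma^{-1/2}$.

Let $\mathcal U$ be the image under $\tilde\Sigma^{-1/2}$ of a fixed $1/2$-net of the unit sphere with at most $5^d$ points. For $u\in\mathcal U$, let $I_u$ be the interval $\hat I_\theta$ computed from the $\langle u,X_l\rangle$, $l>n_1$, with $\alpha$ replaced by $5^{-d}\alpha/2$. The corresponding value of $N$ is of order $N_d$. Put
\[
S=\{x\in\R^d:\ \langle u,x\rangle\in I_u\text{ for all }u\in\mathcal U\}.
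\]
Apply Theorem \ref{thm:up} conditionally on the first $n_1$ observations, and take a union bound. With overall probability at least $1-\alpha$, we have $\theta\in S$ and, for all $x,y\in S$,
\[
|\Sigma^{-1/2}(x-y)|\le C|\tilde\Sigma^{-1/2}(x-y)|\le2C\max_{u\in\mathcal U}|I_u|\le C'\,\frac{(\eps+N_d^{-1/2})^{1/(4k)}}{\sqrt{\log(e+N_d\eps^2)}} .
\]

We turn to the lower bound. Adding $d-1$ independent standard Gaussian coordinates to the laws used for Theorem \ref{thm:low} gives $r_{n,d}(\eps)\ge c\,\omega^{1/(4k)}/\sqrt\Lambda$. Also $r_{n,d}(\eps)\ge r_{n,d}(0)\geq cN^{-1/(8k)}$. It remains to show that $r_{n,d}(0)\ge c(d/n)^{1/(8k)}$. We use the hidden direction construction of \cite{DKS}.

Apply Lemma \ref{lem:pair} to the $(4k,x_0)$-rule, with $\eps=0$ and with $2n/d$ in place of $N$. This gives $\tau\ge c(d/n)^{1/(8k)}$ and a law $P'$ whose density with respect to $\Nor(0,1)$ is
\[
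G=1+\sum_{j\ge4}b_j\frac{H_j}{\sqrt{j!}},\qquad\sum_jb_j^2\le\frac d{10n}.
\]
For $v\in V=\{\pm d^{-1/2}\}^d$, let $P'_v$ have density $G(\langle v,\cdot\rangle)$ with respect to $P_0=\Nor(0,I_d)$. This law belongs to the model, with null mean $\tau x_0v$, covariance $I_d-\tau^2vv^\top$ and proportion at most $\beps$. For $v,v'\in V$,
\[
0\le\int G(\langle v,x\rangle)\,G(\langle v',x\rangle)\,P_0(dx)=1+\sum_{j\ge4}b_j^2\langle v,v'\rangle^j\le1+\frac{d\,\langle v,v'\rangle^2}{10n}.
\]
If $v$ and $v'$ are independent and uniform on $V$, then $W=\sqrt d\,\langle v,v'\rangle$ is a normalized Rademacher sum, whose even moments are at most those of a standard Gaussian variable. Let $\overline P$ be the average over $v$ of the $P_v'^{\otimes n}$. Then
\[
1+\chi^2(\overline P,P_0^{\otimes n})\le\E\big[e^{W^2/10}\big]\le\sqrt{5/4},
\]
so the total variation distance between $\overline P$ and $P_0^{\otimes n}$ is less than $1/4$.

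An honest set meets $\tau x_0V$ with $\overline P$-probability at least $1-\alpha$. Under $P_0^{\otimes n}$, it therefore contains both $0$ and a point of $\tau x_0V$ with probability at least $3/4-2\alpha>\alpha$. Hence $r_{n,d}(0)\ge\tau x_0$. \hfill$\Box$

\end{document}
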